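\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Hh}{\widehat H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Capitulation for arbitrary tori]{The Capitulation Problem for arbitrary tori and a Hilbert--Suzuki theorem}
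\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the kernel and the cokernel of the capitulation map on the N\'eron--Raynaud $S$-class group of a torus over a global field, with no hypothesis on reduction, splitting field or ramification. We then extend Hilbert's Theorem 94 and Suzuki's theorem to tori. The resulting lower bound generalizes the Griesmer bound of coding theory. For every abelian $p$-group it is optimal up to a bounded factor, and it is attained in infinitely many cases.
\end{abstract}

\maketitle

\section{Introduction}

Two classical results govern the ideal classes of a number field $F$ that become principal in an unramified Galois extension $K$. First, they form a group isomorphic to the first cohomology group of the units of $K$ \cite{Iw}. Second, if $K/F$ is abelian, their number is a multiple of $[K:F]$. The latter is Hilbert's Theorem 94 in the cyclic case and a theorem of H.~Suzuki \cite{Su} in general (see also \cite{GW,Ka}). C.~D.~Gonz\'alez-Avil\'es extended the first result to ramified extensions \cite{GA07} and then to N\'eron--Raynaud class groups of tori \cite{GA08,GA}. His main theorem on the capitulation kernel requires that all primes of bad reduction be inverted, and his theorem on the cokernel requires that $K$ split the torus. His later paper \cite{GA18} relates the kernel to norm maps, under other restrictions on reduction and ramification. Here we remove both hypotheses of \cite{GA}. We also prove an analogue for tori of the second classical result.

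Let $K/F$ be a finite Galois extension of global fields with group $G$. Let $S$ be a finite nonempty set of primes of $F$ which includes all archimedean ones, and let $T$ be an $F$-torus with cocharacter lattice $Y$. For $v\notin S$, let $U_v\subset T(F_v)$ be the group of integral points of the identity component of the N\'eron--Raynaud model of $T$. For $v\in S$, put $U_v=T(F_v)$. The \emph{unit group} and the \emph{N\'eron--Raynaud $S$-class group} of $T$ are
$$
E_F=T(F)\cap{\textstyle\prod_v}U_v,\qquad C_F=T(\A_F)\big/\,T(F){\textstyle\prod_v}U_v .
$$
The groups $U_w$, $E_K$ and $C_K$ are defined likewise, using $T_K$ and the primes above $S$. The inclusion $T(\A_F)\subset T(\A_K)$ induces the \emph{capitulation map}
$$
j=j_{T,K/F,S}\colon C_F\to C_K^G .
$$
We write $j'$ for the same map with its target reduced to the image of $(T(\A_K)/\prod_wU_w)^G$.

Above each $v$ we choose a prime $w$ of $K$, with decomposition group $G_w\subset G$ and inertia group $I_w$. Let $H^1(G,E_K)'$ and $H^1(G_w,U_w)'$ be the subgroups of classes which die in $H^1(G,T(K))$ and $H^1(G_w,T(K_w))$, respectively. For $v\notin S$, let $M_w$ be the group of coinvariants of $Y$ under the absolute inertia group of $K_w$. It is an $I_w$-module. The Frobenius element $\sigma_v$ acts on its $I_w$-invariants, its $I_w$-coinvariants and its Tate cohomology groups.

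\begin{theorem}\label{A}
For all $T$, $S$ and $K/F$ there is a canonical exact sequence
\begin{multline*}
0\to E_K^G/E_F\to\bigoplus_{v\notin S}\Hh^{-1}(I_w,M_w)^{\sigma_v}\to\Ker j\to H^1(G,E_K)'\\
\overset{\lambda_S}{\longrightarrow}\bigoplus_{v\notin S}H^1(G_w,U_w)'\to\Coker j'\to0,
\end{multline*}
where $\lambda_S$ is the localization map. Moreover, $H^1(G_w,U_w)'$ is the cokernel of the norm map $((M_w)_{I_w})^{\sigma_v}\to(M_w^{I_w})^{\sigma_v}$.
\end{theorem}

If $T$ has good reduction outside $S$, the first two terms vanish and we recover \cite[Theorem 1.1]{GA}. In general they cannot be omitted (Example \ref{ex}). The first three terms appear, in a different form, in \cite[Proposition 4.5]{GA}, where $T_K$ is assumed to have good reduction.

The next theorem treats the cokernel of $j$ itself. Let $\Sha^1(K/F,T)$ be the kernel of the restriction map $\Sha^1(F,T)\to\Sha^1(K,T)$ on Tate--Shafarevich groups. Put $Q_K=T(\A_K)/T(K)$, and write $G_k$ for the absolute Galois group of a field $k$.

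\begin{theorem}\label{B}
For all $T$, $S$ and $K/F$ there is a canonical long exact sequence of finite groups
\begin{multline*}
0\to E_K^G/E_F\to A^0\to\Ker j\to H^1(G,E_K)\to A^1\to\Coker j\\
\to H^2(G,E_K)\to A^2\to H^1(G,C_K)\to H^3(G,E_K)\to A^3\to\cdots .
\end{multline*}
Here $A^0=\bigoplus_{v\notin S}\Hh^{-1}(I_w,M_w)^{\sigma_v}$, and the other $A^i$ lie in an exact sequence
\begin{multline*}
0\to\Sha^1(K/F,T)\to A^1\to\bigoplus_vH^1(G_w,U_w)\to H^1(G,Q_K)\\
\to A^2\to\bigoplus_vH^2(G_w,U_w)\to H^2(G,Q_K)\to\cdots .
\end{multline*}
For each $i\ge1$ there is an exact sequence
$$
H^{i-1}(G,\Sha^1(K,T))\to H^i(G,Q_K)\to\Hh^{i-2}(G,Y_{G_K})\to H^i(G,\Sha^1(K,T)).
$$
\end{theorem}

The groups $H^i(G_w,U_w)$ are described in terms of $Y$ in Proposition \ref{local}, wild ramification included. Theorem \ref{B} extends \cite[Theorem 1.2]{GA} and also corrects it; see Remark \ref{corr}.

We turn to the order of $\Ker j$. For an abelian group $P$ of order $p^n>1$, where $p$ is prime, and an integer $d\ge1$, set
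\begin{equation}\label{beta}
\beta(P,d)=\sum_{i=0}^{n-1}\Big\lceil\frac d{p^i}\Big\rceil+\sum_{l\ge1}\Big(d-\Big\lceil\frac d{|p^lP|}\Big\rceil\Big).
\end{equation}
The terms with $p^lP=0$ vanish. For a character $\chi\colon G\to\CC^*$, let $m(\chi)$ be its multiplicity in the $G_F$-module $Y\otimes\CC$. Thus $m(1)$ is the dimension of the largest split subtorus of $T$.

\begin{theorem}\label{C}
Assume that $K/F$ is unramified and that the primes in $S$ split completely in $K$. Let $P$ be a nontrivial abelian $p$-group which is a quotient of $G$. Let $d\geq 1$ be an integer such that
\begin{equation}\label{gap}
m(1)-m(\chi)\ge d\quad\text{for every character $\chi\ne1$ of $P$.}
\end{equation}
Then $p^{\beta(P,d)}$ divides $|\Ker j|\cdot|\Sha^1(K/F,T)|$.
\end{theorem}

Since $\beta(P,1)=n$, the case $T=\mathbb G_m$ gives Suzuki's theorem. More generally, \eqref{gap} holds with $d=m(1)$ whenever the minimal splitting field of $T$ is linearly disjoint from $K$. Theorem \ref{general} is a version for arbitrary $K/F$, and Corollary \ref{alltori} is a version without \eqref{gap}.

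If $P$ is cyclic, then $p^{\beta(P,d)}=|P|^d$, as the example $T=\mathbb G_m^d$ suggests. If $P$ is elementary abelian, then $\beta(P,d)=\sum_{i<n}\lceil d/p^i\rceil$. This is Griesmer's lower bound \cite{Gr} for the length of a linear code over $\mathbb F_p$ of dimension $n$ and minimum distance $d$. It is usually much smaller than $nd$, and the following theorem shows that the loss is real.

\begin{theorem}\label{D}
Let $P$ be an abelian group of order $p^n>1$. There is an unramified extension $K/F$ of totally imaginary number fields with $G\simeq P$ for which the following hold, $S$ being the set of archimedean primes.
\begin{enumerate}
\item[(a)] Suppose that $d\le2$, or that $p^{n-1}$ divides $d$, or that $pP=0$ and $d\ge(n-1)(p-1)p^{n-1}$. Then some $F$-torus satisfying \eqref{gap} has $\Sha^1(F,T)=0$ and $|\Ker j|=p^{\beta(P,d)}$.
\item[(b)] For every $d$, some $F$-torus satisfying \eqref{gap} has $\Sha^1(F,T)=0$ and $|\Ker j|\le p^{\beta(P,d)+\beta(P,p^{n-1})}$.
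\item[(c)] If $P=(\Z/p)^2$, then for every $d$ some $F$-torus satisfying \eqref{gap} has $\Ker j=0$.
\end{enumerate}
\end{theorem}

By (c), the Tate--Shafarevich factor in Theorem \ref{C} is necessary. We do not know whether $\beta(P,d)$ is attained for all pairs $(P,d)$.

Section 2 collects standard facts and Section 3 computes the local terms. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5. Section 6, which is independent of the earlier ones, contains the main new ingredient: a lower bound for $|H^1(P,E)|$ in terms of the character of $E$. Section 7 deduces Theorems \ref{C} and \ref{D}.

\section{Preliminaries}

We fix a finite Galois extension $L/F$ which contains $K$ and splits $T$. A \emph{lattice} is a module which is free of finite rank over $\Z$. Superscripts denote invariants and subscripts denote coinvariants.

Let $k$ be a non-archimedean local field over which $T$ is defined, with absolute inertia group $\mathcal I_k$. Let $\breve k$ be the completion of its maximal unramified extension, with Frobenius automorphism $\sigma$. Write $T(k)^0$ and $T(\breve k)^0$ for the groups of integral points of the connected N\'eron--Raynaud model. We use the following facts; see \cite[\S7]{Ko}, \cite[\S5]{PR} and \cite[Chapter 11]{KP}.
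\begin{enumerate}
\item[(K1)] There is a canonical surjection $\kappa_k\colon T(\breve k)\to Y_{\mathcal I_k}$, the Kottwitz homomorphism, whose kernel is $T(\breve k)^0$.
\item[(K2)] If $k'/k$ is a finite Galois extension, the restriction of $\kappa_{k'}$ to $T(\breve k)$ is $\kappa_k$ followed by the map $Y_{\mathcal I_k}\to Y_{\mathcal I_{k'}}$ given by the norm element of $\mathcal I_k/\mathcal I_{k'}$.
\item[(K3)] The endomorphism $\sigma-1$ of $T(\breve k)^0$ is surjective (Lang's theorem), and its kernel is $T(k)^0$. Hence $\kappa_k$ induces an isomorphism $T(k)/T(k)^0\simeq(Y_{\mathcal I_k})^\sigma$.
\end{enumerate}
In particular $U_v\subset U_w$, so that $j$ is well defined.

Let $\Gamma$ be a finite group, $H$ a normal subgroup and $V$ a cohomologically trivial $\Gamma$-module. Then the tensor product of $V$ with any $\Gamma$-lattice is cohomologically trivial \cite[IX, \S5]{Se}. The norm identifies $V_H$ with $V^H$. By inflation and restriction, $V^H$ is a cohomologically trivial $\Gamma/H$-module. These facts give a relative form of the Tate--Nakayama theorem.

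\begin{lemma}\label{TN}
Let $\Gamma$ be the Galois group of a finite Galois extension of local (resp., global) fields, and let $\mathbf C$ be the multiplicative group (resp., id\`ele class group) of the larger field. Let $H$ be a normal subgroup of $\Gamma$ and let $Y$ be a $\Gamma$-lattice. Then, for all $i\in\Z$,
$$
\Hh^i(\Gamma/H,(\mathbf C\otimes Y)^H)\simeq\Hh^{i-2}(\Gamma/H,Y_H).
$$
\end{lemma}

\begin{proof}
The fundamental class defines an exact sequence $0\to\mathbf C\to V\to\Z[\Gamma]\to\Z\to0$ with $V$ cohomologically trivial \cite[Chapter III, \S1]{NSW}. Consider the induced map $(V\otimes Y)^H\to(\Z[\Gamma]\otimes Y)^H$ of cohomologically trivial $\Gamma/H$-modules. Its kernel is $(\mathbf C\otimes Y)^H$. The norm identifies it with the corresponding map on coinvariants, so its cokernel is $Y_H$. Now shift dimensions twice.
\end{proof}

\section{The local terms}

\begin{proposition}\label{local}
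If $v\in S$, then $H^i(G_w,U_w)\simeq\Hh^{i-2}(G_w,Y_{G_{K_w}})$ for all $i\ge1$. If $v\notin S$, then the following hold.
\begin{enumerate}
\item[(a)] $U_w^{G_w}/U_v\simeq\Hh^{-1}(I_w,M_w)^{\sigma_v}$.
\item[(b)] For each $i\ge1$ there is an exact sequence
$$
0\to\Hh^{i-2}(I_w,M_w)_{\sigma_v}\to H^i(G_w,U_w)\to\Hh^{i-1}(I_w,M_w)^{\sigma_v}\to0 .
$$
\item[(c)] $H^1(G_w,U_w)'$ is the cokernel of the norm $((M_w)_{I_w})^{\sigma_v}\to(M_w^{I_w})^{\sigma_v}$.
\end{enumerate}
In particular, all these groups are finite, and they vanish if $v\notin S$ is unramified in $K$.
\end{proposition}

\begin{proof}
For $v\in S$, apply Lemma \ref{TN} to a completion of $L$.

Let $v\notin S$, and write $I=I_w$, $M=M_w$ and $V=T(\breve K_w)^0$. Let $W$ be the group of those elements of $\Gal(K_w^{\rm nr}/F_v)$ which act on $F_v^{\rm nr}$ as an integral power of $\sigma_v$. We regard $W$ as a discrete group. It contains $I$ and the infinite cyclic group generated by the Frobenius element $\sigma_w$ of $K_w$ as normal subgroups, and
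$$
W/I=\langle\sigma_v\rangle\simeq\Z,\qquad W/\langle\sigma_w\rangle=G_w .
$$
By (K3), the cohomology of $\langle\sigma_w\rangle$ with coefficients in $V$ is $U_w$ in degree $0$ and vanishes in positive degrees. Hence $H^i(G_w,U_w)=H^i(W,V)$ for all $i\ge0$. The Hochschild--Serre spectral sequence for $I\subset W$ now gives $U_w^{G_w}=(V^I)^{\sigma_v}$ and, for $i\ge1$, an exact sequence
\begin{equation}\label{HS}
0\to H^{i-1}(I,V)_{\sigma_v}\to H^i(G_w,U_w)\to H^i(I,V)^{\sigma_v}\to0 .
\end{equation}

The multiplicative group of a finite Galois extension of $\breve F_v$ is cohomologically trivial \cite[X, \S7]{Se}. Take such an extension which contains $\breve K_w$ and splits $T$, tensor with $Y$ and pass to invariants. By Section 2, $T(\breve K_w)$ is a cohomologically trivial $I$-module. Thus (K1) gives $\sigma_v$-equivariant isomorphisms
\begin{equation}\label{shift}
H^i(I,V)\simeq\Hh^{i-1}(I,M)\qquad(i\ge1).
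\end{equation}
Next, $V^I=T(\breve F_v)\cap V$ and $M_I=Y_{\mathcal I_{F_v}}$. The kernel of the norm $M_I\to M$ is $\Hh^{-1}(I,M)$. So (K1) and (K2) give an exact sequence
$$
0\to T(\breve F_v)^0\to V^I\to\Hh^{-1}(I,M)\to0 .
$$
By (K3) and the snake lemma,
$$
(V^I)^{\sigma_v}/U_v\simeq\Hh^{-1}(I,M)^{\sigma_v},\qquad (V^I)_{\sigma_v}\simeq\Hh^{-1}(I,M)_{\sigma_v}.
$$
The first isomorphism is (a). The second, with \eqref{HS} and \eqref{shift}, gives (b).

Finally, the sequence $0\to U_w\to T(K_w)\to M^{\sigma_w}\to0$ identifies $H^1(G_w,U_w)'$ with the cokernel of $T(F_v)\to M^W=(M^I)^{\sigma_v}$. By (K2) and (K3), this map is a surjection onto $(M_I)^{\sigma_v}$ followed by the norm. This proves (c).
\end{proof}

\section{The capitulation kernel}

The groups $E_F$ and $U_v$ need not be the invariants of $E_K$ and $U_w$. The following device keeps track of the difference.

A \emph{pair} $X$ consists of an abelian group $X_F$, a $G$-module $X_K$ and a homomorphism $X_F\to X_K^G$. Pairs form an abelian category, with kernels and cokernels computed componentwise. Let $\mathcal K(X)$ be the standard cochain complex of $G$ with coefficients in $X_K$, augmented by $X_F$ in degree $-1$. Its cohomology groups are
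$$
h^{-1}(X)=\Ker[X_F\to X_K^G],\qquad h^0(X)=\Coker[X_F\to X_K^G],
$$
and $h^i(X)=H^i(G,X_K)$ for $i\ge1$. The functor $\mathcal K$ is exact, so short exact sequences of pairs give long exact sequences for the $h^i$.

We use the pairs
$$
\mathbf T=(T(F),T(K)),\quad \mathbf T_\A=(T(\A_F),T(\A_K)),\quad J=\big({\textstyle\prod_v}U_v,{\textstyle\prod_w}U_w\big),
$$
where the last product is over all primes of $K$. We also use $E=(E_F,E_K)$ and $C=(C_F,C_K)$. Then $h^{-1}(C)=\Ker j$ and $h^0(C)=\Coker j$, while $h^{-1}$ and $h^0$ vanish on $\mathbf T$ and $\mathbf T_\A$. By Shapiro's lemma and Proposition \ref{local},
\begin{equation}\label{hJ}
h^0(J)=\bigoplus_{v\notin S}\Hh^{-1}(I_w,M_w)^{\sigma_v},\qquad h^i(J)=\bigoplus_vH^i(G_w,U_w)\quad(i\ge1).
\end{equation}
Letting $S$ grow, we also obtain $h^1(\mathbf T_\A)=\bigoplus_vH^1(G_w,T(K_w))$.

\begin{proof}[Proof of Theorem \ref{A}]
The sequence $0\to E\to\mathbf T\to\mathbf T/E\to0$ gives
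$$
h^{-1}(\mathbf T/E)=E_K^G/E_F,\qquad h^0(\mathbf T/E)=H^1(G,E_K)'.
$$
It maps to the sequence $0\to J\to\mathbf T_\A\to\mathbf T_\A/J\to0$, which gives
$$
h^{-1}(\mathbf T_\A/J)=h^0(J),\qquad h^0(\mathbf T_\A/J)=\bigoplus_{v\notin S}H^1(G_w,U_w)'.
$$
By naturality of connecting homomorphisms, the map $h^0(\mathbf T/E)\to h^0(\mathbf T_\A/J)$ is $\lambda_S$. Now $0\to\mathbf T/E\to\mathbf T_\A/J\to C\to0$ is exact, and hence so is
$$
0\to E_K^G/E_F\to h^0(J)\to\Ker j\to h^0(\mathbf T/E)\to h^0(\mathbf T_\A/J)\to\Coker j .
$$
The image of the last map is $\Coker j'$, by the definition of $j'$. It remains to apply \eqref{hJ} and Proposition \ref{local}(c).
\end{proof}

\begin{example}\label{ex}
Let $F=\Q$ and $S=\{\infty\}$. Let $K$ be an imaginary quadratic field with $t\ge3$ ramified finite primes, and let $T$ be its norm one torus. At each ramified prime, $M_w=\Z$ with the nontrivial action, so $\Hh^{-1}(I_w,M_w)=\Z/2$. Since $E_K=\{\pm1\}$, Theorem \ref{A} gives $|\Ker j|\ge2^{t-1}$. On the other hand, $|H^1(G,E_K)|=2$. Thus $\Ker j$ does not embed in $H^1(G,E_K)$.
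\end{example}

\section{The capitulation cokernel}

Put $Q=\mathbf T_\A/\mathbf T$. The natural morphism of pairs $J\to Q$ has kernel $E$ and cokernel $C$. We define
$$
\mathcal D=\mathrm{Cone}\big[\mathcal K(J)\to\mathcal K(Q)\big][-1],\qquad A^i=H^i(\mathcal D).
$$

\begin{proof}[Proof of Theorem \ref{B}]
The complex $\mathcal K(E)$ is a subcomplex of $\mathcal D$. The quotient is the shifted cone of the injection $\mathcal K(J/E)\to\mathcal K(Q)$, so it is quasi-isomorphic to $\mathcal K(C)[-1]$. We obtain an exact sequence
$$
\cdots\to h^{i-2}(C)\to h^i(E)\to A^i\to h^{i-1}(C)\to h^{i+1}(E)\to\cdots .
$$
Since $h^{-2}(C)=0$, this is the first sequence of the theorem.

The definition of $\mathcal D$ also gives an exact sequence
$$
\cdots\to h^{i-1}(Q)\to A^i\to h^i(J)\to h^i(Q)\to\cdots .
$$
From $0\to\mathbf T\to\mathbf T_\A\to Q\to0$ we get $h^{-1}(Q)=0$ and
$$
h^0(Q)=\Ker\Big[H^1(G,T(K))\to\bigoplus_vH^1(G_w,T(K_w))\Big].
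$$
By inflation and restriction, this group is $\Sha^1(K/F,T)$. The map $h^0(J)\to h^0(Q)$ is zero, because it factors through $h^0(\mathbf T_\A)=0$. Hence $A^0=h^0(J)$, and \eqref{hJ} yields the second sequence.

Let $H=\Gal(L/K)$ and let $\mathbf C$ be the id\`ele class group of $L$. Take the $H$-cohomology of $0\to T(L)\to T(\A_L)\to\mathbf C\otimes Y\to0$. Since $L$ splits $T$, Hilbert's Theorem 90 gives an exact sequence of $G$-modules
$$
0\to Q_K\to(\mathbf C\otimes Y)^H\to\Sha^1(K,T)\to0 .
$$
Its $G$-cohomology sequence and Lemma \ref{TN} yield the third sequence.

The groups $\Sha^1(F,T)$, $\Sha^1(K,T)$, $C_F$ and $C_K$ are known to be finite. The three sequences and Proposition \ref{local} then show that all the other groups are finite.
\end{proof}

\begin{remark}\label{corr}
If $K$ splits $T$, then Theorem \ref{B} gives an exact sequence
$$
\bigoplus_vH^1(G_w,U_w)\to\Hh^{-1}(G,Y)\to A^2\to\bigoplus_vH^2(G_w,U_w)\to\Hh^0(G,Y).
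$$
Theorem 1.2 of the preprint \cite{GA} has $\Sha^2(F,T)$ in place of the cokernel of the first map. Its proof assumes that $G_w$ acts trivially on the component group at $w$, but that group is $Y$ with its natural action. The two statements do differ. Let $F=\Q(\sqrt{-5})$ and $K=F(\sqrt{-1})$, let $S$ consist of the infinite prime and let $T$ be the norm one torus of $K/F$. Then $K/F$ is unramified and $C_K=0$. Hence $H^2(G,E_K)\simeq A^2\simeq\Hh^{-1}(G,Y)=\Z/2$. On the other hand, $\Sha^2(F,T)=0$ because $G$ is cyclic.
\end{remark}

\section{A divisibility theorem for $H^1$}

Throughout this Section, $P=\bigoplus_{i=1}^r\Z/q_i$ is an abelian group of order $p^n>1$. For $a\in\Z^r$, let $p^{\nu(a)}$ be the order of the image of $a$ in $P$. We identify the characters of $P$ with the points $\zeta=(\zeta_1,\dots,\zeta_r)$ such that $\zeta_i^{q_i}=1$, over an algebraically closed field of characteristic zero. For $t\ge0$, put
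\begin{equation}\label{e}
e(t)=\beta(P,t+1)-n=\sum_{i=0}^{n-1}\Big\lfloor\frac t{p^i}\Big\rfloor+\sum_{l\ge1}\Big(t-\Big\lfloor\frac t{|p^lP|}\Big\rfloor\Big).
\end{equation}
All denominators in \eqref{beta} and \eqref{e} divide $p^{n-1}$. Therefore
\begin{equation}\label{add}
\begin{aligned}
e(t+p^{n-1})&=e(t)+e(p^{n-1}),\\
\beta(P,d+p^{n-1})&=\beta(P,d)+\beta(P,p^{n-1}).
\end{aligned}
\end{equation}

We will express $|H^1(P,E)|$ as the value at the trivial character of a polynomial which vanishes to high order at all the other characters. To estimate this value, we restrict the polynomial to a $p$-adic curve through all the characters.

Let $k$ be the unramified extension of $\Q_p$ of degree $r$, with ring of integers $\mathcal O$. Choose $c_1,\dots,c_r\in\mathcal O$ whose residues are linearly independent over $\mathbb F_p$. Put $R=\mathcal O[[u]]$ and
$$
\gamma_i=(1+c_iu)^{1/q_i}\in1+u\,k[[u]],\qquad\gamma^a=\prod_i\gamma_i^{a_i}\quad(a\in\Z^r).
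$$
Note that $\gamma^a\in R$ if $a$ maps to $0$ in $P$. The $\mathcal O$-span $\Omega$ of all the $\gamma^a$ is a subring of $k[[u]]$. We write $\Wr$ for the Wronskian with respect to $d/du$.

\begin{lemma}\label{wr}
Let $g_0,\dots,g_t\in k[[u]]^*$ and put $\omega_i=g_i'/g_i$. Suppose that, for all $h<i$, we have $\omega_i-\omega_h\in p^{-\nu_{hi}}R^*$ with an integer $\nu_{hi}\ge1$. Then
$$
\Wr(g_0,\dots,g_t)\in p^{-\sum_{h<i}\nu_{hi}}\,g_0\cdots g_t\,R^*.
$$
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear. For $i\ge1$, put $\tilde g_i=g_0\,(g_i/g_0)'=(\omega_i-\omega_0)g_i$. Multiplying all the arguments of a Wronskian of size $s$ by $g$ multiplies it by $g^s$. Hence
$$
\Wr(g_0,\dots,g_t)=g_0^{t+1}\Wr\big((g_1/g_0)',\dots,(g_t/g_0)'\big)=g_0\Wr(\tilde g_1,\dots,\tilde g_t).
$$
Since $\tilde g_i\in p^{-\nu_{0i}}g_iR^*$, the logarithmic derivative of $\tilde g_i$ lies in $\omega_i+R$. Also $p^{-\nu}R^*+R=p^{-\nu}R^*$ for $\nu\ge1$. So $\tilde g_1,\dots,\tilde g_t$ satisfy the hypothesis with the same integers $\nu_{hi}$, and the lemma follows.
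\end{proof}

\begin{lemma}\label{lead}
For every $t\ge0$ there exist $\phi\in\Omega$ and $\alpha\in k^*$ such that $\phi\equiv\alpha u^t\pmod{u^{t+1}}$ and $\ord_p\alpha\le-e(t)$.
\end{lemma}

\begin{proof}
For $t=0$ take $\phi=1$. Since $\Omega$ is a ring, \eqref{add} reduces us to the case $0<t<p^n$.

Suppose that $a,b\in\Z^r$ have distinct images in $P$. The difference of the logarithmic derivatives of $\gamma^a$ and $\gamma^b$ is
$$
\sum_i\frac{a_i-b_i}{q_i}\cdot\frac{c_i}{1+c_iu}.
$$
The numbers $p^{\nu(a-b)}(a_i-b_i)/q_i$ are integers, not all divisible by $p$. By the choice of the $c_i$, the above sum lies in $p^{-\nu(a-b)}R^*$.

Let $\Xi\subset\Z^r$ be a finite ordered set which injects into $P$. Let $\Delta(\Xi)$ be the determinant of the matrix of coefficients of $u^i$ in $\gamma^a$, for $0\le i<|\Xi|$ and $a\in\Xi$. It equals the value at $u=0$ of the Wronskian of these $\gamma^a$, divided by $\prod_{i<|\Xi|}i!$. By Lemma \ref{wr},
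\begin{equation}\label{Delta}
-\ord_p\Delta(\Xi)=\sum_{i<|\Xi|}\ord_p(i!)+\sum_{\{a,b\}\subset\Xi}\nu(a-b).
\end{equation}
Now let $|\Xi|=t+1$. Laplace expansion gives, with suitable signs,
$$
\sum_{b\in\Xi}\pm\Delta(\Xi\setminus\{b\})\,\gamma^b\equiv\Delta(\Xi)\,u^t\pmod{u^{t+1}}.
$$
Choose $a\in\Xi$ such that $\Delta(\Xi\setminus\{a\})$ has the least valuation, and divide by this minor. The left-hand side becomes an element $\phi$ of $\Omega$. By \eqref{Delta}, its leading coefficient $\alpha$ satisfies
\begin{equation}\label{alpha}
-\ord_p\alpha=\ord_p(t!)+\sum_{b\in\Xi\setminus\{a\}}\nu(a-b).
\end{equation}

It remains to choose $\Xi$. Refine the chain of $p^l$-torsion subgroups $P[p^l]$ to a composition series $P=P_0\supset P_1\supset\dots\supset P_n=0$. For $0\le i<n$, pick $z_i\in\Z^r$ with image in $P_i\setminus P_{i+1}$. For an integer $0\le s<p^n$ with base $p$ digits $s_i$, put $a(s)=\sum_is_iz_i$. Then $a(s)-a(s')$ maps into $P_i$ if and only if $s\equiv s'\pmod{p^i}$.

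Take $\Xi=\{a(0),\dots,a(t)\}$. The index of $P[p^l]$ in $P$ is $|p^lP|$. Hence, for every $a\in\Xi$ and $l\ge0$, at most $\lfloor t/|p^lP|\rfloor$ elements $b\in\Xi\setminus\{a\}$ satisfy $\nu(a-b)\le l$. Therefore
$$
\sum_{b\ne a}\nu(a-b)=\sum_{l\ge0}\#\{b:\nu(a-b)>l\}\ge t+\sum_{l\ge1}\Big(t-\Big\lfloor\frac t{|p^lP|}\Big\rfloor\Big).
$$
Since $t<p^n$, we have $\ord_p(t!)=\sum_{i=1}^{n-1}\lfloor t/p^i\rfloor$. Now \eqref{alpha} gives $-\ord_p\alpha\ge e(t)$.
\end{proof}

\begin{proposition}\label{poly}
Suppose that $f\in\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$ vanishes to order at least $d\ge1$ at every nontrivial character of $P$. Then $p^{\beta(P,d)}$ divides $f(1,\dots,1)$.
\end{proposition}

\begin{proof}
Write $f=\sum_bf_bx^b$ and let $a\in\Z^r$. Summing over the characters $\zeta$ of $P$, with values in an algebraic closure of $k$, we get
$$
p^{-n}\sum_\zeta\zeta^a\gamma^af(\zeta_1\gamma_1,\dots,\zeta_r\gamma_r)=\sum_{b\,:\ a+b=0\text{ in }P}f_b\,\gamma^{a+b}\in R .
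$$
Each term with $\zeta\ne1$ is divisible by $u^d$, because $\gamma_i\equiv1\pmod u$. Hence $p^{-n}\gamma^af(\gamma_1,\dots,\gamma_r)\in R+u^dk[[u]]$. By linearity,
$$
p^{-n}\phi\,f(\gamma_1,\dots,\gamma_r)\in R+u^dk[[u]]\qquad\text{for all }\phi\in\Omega .
$$
Take $\phi$ as in Lemma \ref{lead} with $t=d-1$. The coefficient of $u^{d-1}$ shows that $p^{-n}\alpha f(1,\dots,1)\in\mathcal O$. Thus $\ord_pf(1,\dots,1)\ge n+e(d-1)=\beta(P,d)$.
\end{proof}

Lower bounds for the \emph{degree} of a polynomial which vanishes to high order at all but one point of a grid are proved in \cite{SW,Me}. Proposition \ref{poly} may be viewed as a $p$-adic counterpart of these.

For a finitely generated $\Z[P]$-module $E$, let $\mu_E(\chi)$ be the multiplicity of $\chi$ in $E\otimes\CC$. The case $d=1$ of the next theorem is the module-theoretic form of Suzuki's theorem. The idea of passing from a module to a determinant comes from \cite{Su,GW}.

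\begin{theorem}\label{mod}
Let $E$ be a finitely generated $\Z[P]$-module and let $d\ge1$. If $\mu_E(\chi)-\mu_E(1)\ge d$ for every $\chi\ne1$, then $p^{\beta(P,d)}$ divides $|H^1(P,E)|$.
\end{theorem}

\begin{proof}
Choose exact sequences
$$
0\to X_1\to\Z[P]^{s_1}\to E\to0,\qquad 0\to X\to\Z[P]^{s_2}\to X_1^\vee\to0,
$$
where $X_1^\vee$ is the dual lattice of $X_1$. By dimension shifting and duality for lattices \cite[Chapter III, \S1]{NSW}, the groups $H^1(P,E)$, $H^2(P,X_1)$, $\Hh^{-2}(P,X_1^\vee)$ and $\Hh^{-1}(P,X)$ have the same order. Since $X$ is a lattice, the last group is the torsion subgroup of $X_P$. Rational representations are self-dual, so $\mu_X(\chi)=\mu_E(\chi)+s_2-s_1$ for all $\chi$.

Choose $\mu_X(1)$ elements of $X$ which map to a basis of $X_P$ modulo torsion. Let $N$ be the quotient of $X$ by the $\Z[P]$-submodule they generate. Then $N_P\simeq(X_P)_{\rm tors}$, so $|N_P|=|H^1(P,E)|$. Moreover, $\mu_N(\chi)\ge\mu_X(\chi)-\mu_X(1)\ge d$ for all $\chi\ne1$.

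Write $N=\Z[P]^s/N'$. The image of $N'$ in $\Z^s$ under the augmentation has index $|N_P|$. Choose $s$ elements of $N'$ which map to a basis of this image. Lift them to the columns of an $s\times s$ matrix $\Theta$ over $\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$, and put $f=\det\Theta$. Then $|f(1,\dots,1)|=|N_P|$.

For $\chi\ne1$, the cokernel of $\Theta(\chi)$ surjects onto $N\otimes_{\Z[P],\chi}\CC$, which has dimension at least $d$. So, after multiplying $\Theta$ by a constant invertible matrix, $d$ of its rows vanish at $\chi$. Thus $f$ vanishes to order at least $d$ at $\chi$, and Proposition \ref{poly} applies.
\end{proof}

We now construct extremal modules. Let $Z\subset P$ be a cyclic subgroup with a chosen generator, and let $1<p^l\le|Z|$. Let the generator act on $\Z[\zeta_{p^l}]$ by multiplication by $\zeta_{p^l}$. We call
$$
B_{Z,l}=\Ind_Z^P\Z[\zeta_{p^l}]
$$
a \emph{block}. By Shapiro's lemma, $H^1(P,B_{Z,l})$ and $\Hh^{-1}(P,B_{Z,l})$ have order $p$. A character of $P$ occurs once in $B_{Z,l}$ if its restriction to $Z$ has order $p^l$, and otherwise does not occur.

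\begin{proposition}\label{blocks}
Let $(P,d)$ be as in Theorem \ref{D}(a). Then there is a direct sum of exactly $\beta(P,d)$ blocks in which every nontrivial character occurs at least $d$ times.
\end{proposition}

\begin{proof}
\emph{The case $d\le2$.} Let $g_1,\dots,g_r$ be the standard generators of $P$, and let $g_0$ be their sum. The order of $g_0$ is the exponent $p^\epsilon$ of $P$. A nontrivial character is nontrivial on at least one of $g_1,\dots,g_r$, and on at least two of $g_0,\dots,g_r$. Take all the blocks $B_{\langle g_i\rangle,l}$, with $1\le i\le r$ if $d=1$ and $0\le i\le r$ if $d=2$. Their number is $n=\beta(P,1)$ or $n+\epsilon=\beta(P,2)$, respectively.

\emph{The case $p^{n-1}\mid d$.} For a nonzero subgroup $P'\subset P$, put
$$
\Sigma_{P'}=\bigoplus_{Z}\Big(B_{Z,1}^{\,|Z|/p}\oplus\bigoplus_{l\ge2}B_{Z,l}^{\,|Z|(p-1)/p^2}\Big),
$$
where $Z$ runs over the nonzero cyclic subgroups of $P'$ and $p^l\le|Z|$. The group $Z$ has $|Z|(p-1)/p$ generators. So each nonzero $g\in P'$ contributes $B_{\langle g\rangle,1}$ with weight $1/(p-1)$, and each $B_{\langle g\rangle,l}$ with $l\ge2$ with weight $1/p$.

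Suppose that the restriction of $\chi$ to $P'$ has order $p^i>1$. Then $\chi(g)$ has order $p$ for $|P'|(p-1)p^{-i}$ elements $g\in P'$, and larger order for $|P'|(1-p^{1-i})$ elements. Hence the multiplicity of $\chi$ in $\Sigma_{P'}$ is
$$
|P'|\,p^{-i}+\frac{|P'|}p\,(1-p^{1-i})=\frac{|P'|}p .
$$
Characters which are trivial on $P'$ do not occur. Counting with the same weights, the number of blocks in $\Sigma_P$ is
$$
\frac{p^n-1}{p-1}+\frac1p\sum_{l\ge1}\big(p^n-|P[p^l]|\big)=\beta(P,p^{n-1}).
$$
By \eqref{add}, the module $\Sigma_P^{\,s}$ is as required when $d=sp^{n-1}$.

\emph{The case $pP=0$.} We follow G.~Solomon and J.~Stiffler \cite{SS}. Write $d=sp^{n-1}-\sum_{i=0}^{n-2}a_ip^i$ with $0\le a_i<p$. The lower bound on $d$ gives $s\ge\sum a_i$. Choose subgroups $P'_i$ of order $p^{i+1}$, and delete $a_i$ copies of each $\Sigma_{P'_i}$ from $\Sigma_P^{\,s}$. Every nontrivial character still occurs at least $d$ times. The number of blocks left is
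$$
\sum_{h=0}^{n-1}\Big(sp^{n-1-h}-\sum_{i\ge h}a_ip^{i-h}\Big)=\sum_{h=0}^{n-1}\Big\lceil\frac d{p^h}\Big\rceil=\beta(P,d).\qedhere
$$
\end{proof}

By Artin's induction theorem, the classes of the representations $\Q[P/Z]$, with $Z$ cyclic, form a basis of the rational representation ring of $P$ tensored with $\Q$. For cyclic $P$, the following inequality is the one given by the Herbrand quotient.

\begin{corollary}\label{herb}
Let $E$ be any finitely generated $\Z[P]$-module, and write $[E\otimes\Q]=\sum_Za_Z[\Q[P/Z]]$ with $a_Z\in\Q$. Then $|H^1(P,E)|\ge\prod_Z|Z|^{-a_Z}$.
\end{corollary}

\begin{proof}
Let $\theta$ be the linear form with $\theta(\Q[P/Z])=\log_p|Z|$. The class of $B_{Z,l}$ is $[\Q[P/p^lZ]]-[\Q[P/p^{l-1}Z]]$. So $\theta$ takes the value $-1$ on every block, and the blocks span the whole space modulo $[\Q[P]]$.

Choose $h\ge1$ and integers $n_{Z,l}$ such that $h[E]\equiv\sum n_{Z,l}[B_{Z,l}]$ modulo $[\Q[P]]$. Then $\sum n_{Z,l}=-h\theta(E)$. Every block occurs in $\Sigma_P$. For large $s$ we may therefore form a direct sum $B$ of blocks by lowering the multiplicity of each $B_{Z,l}$ in $\Sigma_P^{\,s}$ by $n_{Z,l}$. Theorem \ref{mod} applies to $E^h\oplus B$ with $d=sp^{n-1}$. It gives
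$$
h\log_p|H^1(P,E)|+\beta(P,d)+h\theta(E)\ge\beta(P,d),
$$
which is the assertion.
\end{proof}

\section{The order of the capitulation kernel}

For a character $\chi\colon G\to\CC^*$ and a prime $v$, let $m_v(\chi)$ be the multiplicity of the restriction of $\chi$ in the $G_{F_v}$-module $Y\otimes\CC$. Put
$$
\rho(\chi)=\sum_{v\in S}m_v(\chi)-m(\chi).
$$

\begin{lemma}\label{dir}
The group $E_K$ is finitely generated, and $\chi$ occurs in $E_K\otimes\CC$ with multiplicity $\rho(\chi)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gal(L/F)$ and $H=\Gal(L/K)$, and let $\mathcal O_{L,S}^*$ be the group of $S$-units of $L$. Then $E_L=\mathcal O_{L,S}^*\otimes Y$. By Theorem \ref{A} for $L/K$, the group $E_K$ has finite index in $E_L^H$. The Dirichlet--Herbrand unit theorem gives
$$
(\mathcal O_{L,S}^*\otimes\CC)\oplus\CC\simeq\bigoplus_{v\in S}\Ind_{\Gamma_v}^\Gamma\CC,
$$
where $\Gamma_v$ is a decomposition group at $v$. Tensor with $Y$ and apply Frobenius reciprocity.
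\end{proof}

\begin{theorem}\label{general}
Let $T$, $S$ and $K/F$ be arbitrary. Let $P$ be a nontrivial abelian $p$-group which is a quotient of $G$. Let $d\ge1$ be such that $\rho(\chi)-\rho(1)\ge d$ for every character $\chi\ne1$ of $P$. Then $p^{\beta(P,d)}$ divides
\begin{equation}\label{prod}
|\Ker j|\cdot|\Sha^1(K/F,T)|\cdot\prod_v|H^1(G_w,U_w)| .
\end{equation}
\end{theorem}

\begin{proof}
Write $P=G/G_1$. By Lemma \ref{dir} and Theorem \ref{mod}, $p^{\beta(P,d)}$ divides the order of $H^1(P,E_K^{G_1})$. This group embeds in $H^1(G,E_K)$ by inflation. By Theorem \ref{B}, $|H^1(G,E_K)|$ divides $|\Ker j|\cdot|A^1|$, which in turn divides \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $v\in S$ we have $G_w=1$, and hence $m_v(\chi)=m_v(1)$. Thus $\rho(\chi)-\rho(1)=m(1)-m(\chi)$. By Proposition \ref{local}, all the groups $H^1(G_w,U_w)$ vanish. Now apply Theorem \ref{general}.
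\end{proof}

\begin{corollary}\label{alltori}
Let $K/F$ be an unramified abelian $p$-extension in which the primes in $S$ split completely, and let $T$ be any $F$-torus. Write $[Y^{G_K}\otimes\Q]=\sum_Za_Z[\Q[G/Z]]$, where $a_Z\in\Q$ and $Z$ runs over the cyclic subgroups of $G$. Then
$$
|\Ker j|\cdot|\Sha^1(K/F,T)|\ge\prod_Z|Z|^{a_Z}.
$$
\end{corollary}

\begin{proof}
As above, the left-hand side is a multiple of $|H^1(G,E_K)|$. By Lemma \ref{dir}, $[E_K\otimes\Q]+[Y^{G_K}\otimes\Q]$ is a multiple of $[\Q[G]]$. Now apply Corollary \ref{herb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By a theorem of M.~Ozaki \cite{Oz} (see also \cite{HMR}), every finite $p$-group is the Galois group of the maximal unramified $p$-extension $K$ of some totally imaginary number field $F$. Choose such an extension with $G\simeq P$, and identify these two groups. The class number of $K$ is then prime to $p$.

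Let $Y$ be any $G$-lattice, and let $T$ be the torus split by $K$ with cocharacter lattice $Y$. Then $C_K=\mathrm{Cl}_K\otimes Y$ has order prime to $p$, and $\Sha^1(K/F,T)=\Sha^1(F,T)$ is a $p$-group. So Theorem \ref{B} gives an exact sequence
$$
0\to\Ker j\to H^1(G,E_K)\to\Sha^1(F,T)\to0 .
$$
Consider the exact sequence $0\to E_K\to J_K\to Q_K\to C_K\to0$. The module $C_K$ is cohomologically trivial because its order is prime to $p$. The module $J_K$ is cohomologically trivial by Proposition \ref{local}, applied to the subextensions of $K/F$. With Lemma \ref{TN}, this gives
$$
H^1(G,E_K)\simeq\Hh^0(G,Q_K)\simeq\Hh^{-2}(G,Y)=H_1(G,Y).
$$
By \cite{Ta}, $\Sha^1(F,T)$ is isomorphic to the cokernel of the corestriction map $\bigoplus_vH_1(G_w,Y)\to H_1(G,Y)$. By Chebotarev's theorem, the groups $G_w$ are exactly the cyclic subgroups $Z$ of $G$. Hence, if
$$
c_Y\colon\bigoplus_ZH_1(Z,Y)\to H_1(G,Y)
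$$
is the sum of the corestriction maps, then
\begin{equation}\label{cY}
|\Ker j|=|\mathrm{Im}\,c_Y|,\qquad\Sha^1(F,T)\simeq\Coker c_Y .
\end{equation}

(a) Given a block $B_{Z,l}$, let $g$ be the chosen generator of $Z$. Put $\Psi(x)=(x^{|Z|}-1)/\Phi_{p^l}(x)$, where $\Phi_{p^l}$ is the cyclotomic polynomial. The ideal of $\Z[G]$ generated by $\Psi(g)$ is isomorphic to $B_{Z,l}$, and the quotient $Y_{Z,l}=\Z[G]/(\Psi(g))$ is a lattice induced from $Z$. Thus $H_1(G,Y_{Z,l})\simeq\Hh^{-1}(G,B_{Z,l})$ has order $p$. By Shapiro's lemma, the corestriction from $Z$ is surjective. For $Y_{Z,l}$, the number $m(1)-m(\chi)$ is the multiplicity of $\chi$ in $B_{Z,l}$.

Let $Y$ be the direct sum of the lattices $Y_{Z,l}$ attached to the blocks in Proposition \ref{blocks}. Then \eqref{gap} holds, and \eqref{cY} gives (a).

(b) Apply (a) to the least multiple of $p^{n-1}$ which is at least $d$. Since $\beta(P,\cdot)$ is nondecreasing, the bound follows from \eqref{add}.

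(c) Dualizing a free resolution of $\Z$, we obtain an exact sequence of $G$-lattices
$$
0\to\Z\to V_0\to V_1\to V_2\to V_3\to Y_0\to0
$$
in which each $V_i$ is free over $\Z[G]$. For $Y_0$ we have $m(1)-m(\chi)=1$ for all $\chi\ne1$. Dimension shifting identifies the corestriction $H_1(Z,Y_0)\to H_1(G,Y_0)$ with the corestriction $H^2(Z,\Z)\to H^2(G,\Z)$. The latter is zero. Indeed, the restriction $H^2(G,\Z)\to H^2(Z,\Z)$ is the surjective restriction map on characters. Its composite with the corestriction is multiplication by $[G:Z]$, which kills $H^2(G,\Z)\simeq(\Z/p)^2$. Thus $Y=Y_0^d$ satisfies \eqref{gap} and has $c_Y=0$. By \eqref{cY}, $\Ker j=0$.
\end{proof}

\end{document}
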